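\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf Non-planar operator mixing to all loops:\\[1mm]
the Brauer selection rule and the absence of hidden charges}
\end{center}

\begin{abstract}
\noindent
We study the dilatation operator of ${\cal N}=4$ super Yang-Mills theory in the su(2) sector at finite $N$. On the walled Brauer basis, the $l$-loop operator changes the integer $k$ by at most $l$, and this value is reached for every $l$ and every $N\ge2$. We then determine all conserved charges that are polynomial differential operators. For every $N\ge3$ they are generated by the dilatation operator itself, the u(2) generators and the free $U(1)$ oscillators. This holds at one loop and order by order in the coupling. We also prove that the classical limit is not integrable by algebraic functions.
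\end{abstract}

\section{Introduction}

The scaling dimensions of ${\cal N}=4$ super Yang-Mills theory are the eigenvalues of its dilatation operator. In the su(2) sector this is a differential operator acting on gauge invariant polynomials of two $N\times N$ matrices \cite{BKS},
\begin{equation}
\hat D=\hat D_0+\sum_{l\ge1}g^{2l}\hat H_{2l},\qquad
\hat H_2=-\tr([X,Y][\partial_X,\partial_Y]),\qquad g^2=\frac{g_{YM}^2}{8\pi^2}.
\end{equation}
Here $(\partial_X)_{ab}=\partial/\partial X_{ba}$, and all such expressions are normal ordered. In the planar limit $\hat H_2$ is a Heisenberg chain, with a tower of higher conserved charges \cite{MZ}.

At finite $N$ it is better to label operators by Young diagrams \cite{CJR,KR1,BHR,BCK}. The resulting bases are orthogonal in the free theory, and the one-loop interaction moves only one box \cite{Brown,DKJ}. The Brauer basis \cite{KR1} for $m$ $X$'s and $n$ $Y$'s carries the label
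\begin{equation}
\gamma=(\gamma_+,\gamma_-),\qquad \gamma_+\vdash m-k,\quad \gamma_-\vdash n-k .
\end{equation}
Kimura \cite{Kimura} computed its mixing matrix and found the necessary conditions $|k-k'|\le1$ at one loop and $|k-k'|\le2$ at two loops. He proposed a search for conserved charges as the way to diagonalise this matrix.

The evidence on such charges points in two directions. For well separated giant gravitons, the dilatation operator reduces to harmonic oscillators and the numbers of open strings between the branes are conserved \cite{CKL,dMKR}. Certain subleading corrections preserve this integrability \cite{KGM}. On the other hand, the parity degeneracy implied by the planar charges is lifted at finite $N$ \cite{BKS}, and numerical spectra show random matrix statistics \cite{MPS}. Recent exact results at finite $N$ concern the factorisation of the characteristic polynomial \cite{PRS}. As far as we know, the conserved charges have not been classified for any $N\ge3$.

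In this paper we give the range of the mixing at every loop order, and we classify the charges. The results are the following.
\begin{enumerate}
\item[(I)] Regard $\gamma$ as a highest weight $(\gamma_1,\dots,\gamma_N)$ of $U(N)$. Then $\hat H_{2l}$ connects $\gamma$ and $\gamma'$ only if $\sum_a|\gamma_a-\gamma'_a|\le 2l$. In particular $|k-k'|\le l$. For every $l\ge1$ and $N\ge2$ there is a non-zero matrix element with $|k-k'|=l$.
\item[(II)] Let the gauge group be $SU(N)$ with $N\ge3$. Let $\hat C\ne0$ and $\hat\Lambda$ be gauge invariant differential operators with polynomial coefficients, regarded as operators on the gauge invariant polynomials. If
\begin{equation}
[\hat H_2,\hat C]=\hat C\hat\Lambda ,
\label{ladder}
\end{equation}
then $\hat\Lambda=0$ and $\hat C$ is a polynomial in $\hat H_2$ and the u(2) generators. The classification of commuting operators extends to $U(N)$ and to all orders in $g$.
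\item[(III)] For $N\ge3$, every rational first integral of the classical limit of $\hat H_2$ is a rational function of the energy and the u(2) charges. The classical system is not Liouville integrable by algebraic functions.
\end{enumerate}
Result (II) places no restriction on the number of derivatives or on the trace structure. It covers the Casimirs that measure the Young diagram labels \cite{KR2}, and any non-planar completion of a spin chain charge by finitely many terms. The case $\hat\Lambda\neq0$ covers ladder operators.

Result (I) uses two standard properties of $\hat H_{2l}$, which we state in section \ref{sec:rule}. The one-loop statements in (II) and (III) need no input from perturbation theory. Their proof adapts Poincar\'e's resonance argument \cite{Poincare} to the leading term of a first integral, a device also used by Ziglin \cite{Ziglin}. The frequencies in our problem are themselves dynamical, and only finitely many resonances occur at the order we use. Two families of them turn out to be enough.

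In section \ref{sec:rule} we derive the selection rule, and in section \ref{sec:sharp} we show that it is saturated. Section \ref{sec:classical} sets up the classical version of (\ref{ladder}), which is solved in section \ref{sec:res}. Results (II) and (III) are deduced in section \ref{sec:charges}, and section \ref{sec:summary} discusses their scope. Appendix \ref{app:basic} collects the facts we take from representation theory and geometry. Appendix \ref{app:v} contains one explicit computation.

\section{Higher-loop dilatation operator on Brauer basis}
\label{sec:rule}

The operator $\hat H_{2l}$ is not known for general $l$. We need only the following two properties.

(P1) $\hat H_{2l}$ is a gauge invariant polynomial differential operator, invariant under the $U(2)$ that rotates $X$ and $Y$. Its colour factors are connected graphs made of $2l$ structure constants \cite{BKS,Beisert}. A graph with $r$ fields and $r$ derivatives has $l+1-r$ closed loops. Hence $r\le l+1$, and the terms with $r=l+1$ are single traces of nested commutators with $N$-independent coefficients.

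(P2) On a long planar chain of $X$'s, a single $Y$ of momentum $p$ has energy $\sqrt{1+8G\sin^2(p/2)}$, where $G=g^2N+O(g^4N^2)$ \cite{disp}.

The only terms of $\hat H_{2l}$ that move $Y$ by $l$ sites along the planar chain are
\begin{equation}
\tr(X^lY\partial_X^l\partial_Y),\qquad \tr(YX^l\partial_Y\partial_X^l).
\label{words}
\end{equation}
Their coefficients are those of $(g^2N)^le^{\pm ilp}$ in (P2). Both are equal to
\begin{equation}
\tau_l=(-2)^l\binom{1/2}{l}\neq0 .
\end{equation}

The basis is
\begin{equation}
O^\gamma_{A,ij}(X,Y)=\tr_{m,n}\big(Q^\gamma_{A,ij}\,X^{\otimes m}\otimes Y^{T\otimes n}\big).
\end{equation}
As in \cite{KR2}, we read off $\gamma$ from a symmetry of the free theory. Define
\begin{equation}
(T_UO)(X,Y)=O(UX,YU^{-1}),\qquad U\in U(N).
\end{equation}
As a function of $U$, $T_UO^\gamma_{A,ij}$ is a combination of matrix elements of the representation $\gamma$ (appendix \ref{app:basic}).

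Let $\hat W$ be any product of traces with $r$ fields and $r$ derivatives that preserves $m$ and $n$. Then $T_U\hat W=\hat W_UT_U$, where $\hat W_U$ is obtained by the substitution
\begin{equation}
X\to UX,\quad \partial_Y\to U\partial_Y,\qquad Y\to YU^{-1},\quad \partial_X\to\partial_XU^{-1}.
\end{equation}
There are $r$ factors of $U$ and $r$ factors of $U^{-1}$. One pair cancels wherever $Y$ or $\partial_X$ is followed in a trace by $X$ or $\partial_Y$. Let $c$ be the number of such places. Then $T_U\hat WO^\gamma_{A,ij}$ is a combination of matrix elements of
\begin{equation}
\gamma\otimes V^{\otimes(r-c)}\otimes\bar V^{\otimes(r-c)},\qquad V=\mathbb C^N .
\end{equation}
Matrix elements of inequivalent representations are linearly independent. So only those $\gamma'$ contained in this product appear in $\hat WO^\gamma_{A,ij}$. Each factor $V$ or $\bar V$ changes one entry of a highest weight by one unit, which gives $\sum_a|\gamma_a-\gamma_a'|\le2(r-c)$.

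A single trace has $c\ge1$. By (P1), every term of $\hat H_{2l}$ therefore has $r-c\le l$. Since $\sum_a|\gamma_a|=m+n-2k$, we obtain
\begin{equation}
\sum_a|\gamma_a-\gamma'_a|\le2l,\qquad |k-k'|\le l .
\label{rule}
\end{equation}
For $l=1,2$ the bounds on $k$ are those of \cite{Kimura}. That paper also found the bound $r-1$ for operators of the form $\tr(W\partial\cdots\partial)$, using branching rules. The counting above applies to every ordering of the letters.

\section{Extremal mixing}
\label{sec:sharp}

The terms with $r-c=l$ might cancel among themselves. We show that they do not by acting on $(\tr XY)^{l+1}$. This operator is invariant under $T_U$, so it has $\gamma=(\emptyset,\emptyset)$ and $k=l+1$.

Let $\sigma(X,Y,P,K)$ be the part of $\hat H_{2l}$ with $l+1$ derivatives, with $\partial_X,\partial_Y$ replaced by matrices $P,K$. We write $(Z_1,Z_2)=(X,Y)$ and $(P^1,P^2)=(P,K)$, and define
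\begin{equation}
h=-\tr([X,Y][P,K]),\qquad R_\alpha^\beta=\tr(Z_\alpha P^\beta),\qquad R=R^1_1+R^2_2 ,
\label{hR}
\end{equation}
always using the traceless parts of the four matrices. By (P1), $\sigma$ also depends only on these parts, and it vanishes when all four matrices commute.

We first evaluate $\sigma$ on traceless $2\times2$ matrices for which $\tr(Z_\alpha Z_\beta)$ is non-degenerate and $P^\alpha=S^{\alpha\beta}Z_\beta$ with $S$ symmetric. The complexified flavour group $GL(2)$ brings $\tr(Z_\alpha Z_\beta)$ to $\delta_{\alpha\beta}$, and any two such orthonormal pairs are conjugate. Hence $\sigma$ is an $O(2)$ invariant polynomial in $S$ of degree $l+1$. It is therefore a polynomial in $\tr S=R$ and $\det S=h/2$:
\begin{equation}
\sigma=\sum_{j\ge0}c_j\,h^jR^{l+1-2j}.
\label{sigma}
\end{equation}

To find $c_0$ and $c_1$, take $X={\rm diag}(x_1,x_2)$, $P={\rm diag}(p_1,p_2)$ and $Y=K=\delta(E_{12}+E_{21})$, where $E_{ab}$ are the matrix units. With $z=(x_1-x_2)(p_1-p_2)$ we have $R=z/2+2\delta^2$ and $h=2\delta^2z$. The limit $\delta\to0$ gives $c_0=0$. Only the two words (\ref{words}) contribute to the monomial $\delta^2x_1^lp_2^l$, so its coefficient in $\sigma$ is $2\tau_l$. On the right of (\ref{sigma}) its coefficient is $(-1)^l2^{2-l}c_1$. Thus
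\begin{equation}
c_1=(-1)^l\,2^{l-1}\tau_l .
\end{equation}

Now consider the point
\begin{equation}
X=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&1\\ \epsilon&1\end{pmatrix},
\label{point}
\end{equation}
padded with zeros if $N>2$. Here $\tr XY=0$, so only terms with $l+1$ derivatives contribute to $\hat H_{2l}(\tr XY)^{l+1}$. They give $(l+1)!\,\sigma$ evaluated at $P=Y$, $K=X$. At this point $R=-1$ and $h=-2\epsilon$, so
\begin{equation}
\hat H_{2l}(\tr XY)^{l+1}=(l+1)!\,2^l\tau_l\,\epsilon+O(\epsilon^2).
\label{linear}
\end{equation}

Every Brauer operator with $k'\ge2$ vanishes to second order in the entries of $YX$ (appendix \ref{app:basic}). At (\ref{point}) we have $YX=\epsilon E_{21}$, so these operators are $O(\epsilon^2)$. Operators with $k'=0$ are excluded by (\ref{rule}). The linear term in (\ref{linear}) must therefore come from $k'=1$. Thus $\hat H_{2l}$ connects $k=l+1$ to $k'=1$, which completes the proof of (I).

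\section{Differential operators and their classical limit}
\label{sec:classical}

From now on the matrices are traceless and $N\ge3$. Let $\cA$ be the algebra of gauge invariant polynomial differential operators. Two of them are identified if they agree on all gauge invariant polynomials. Let $\cM$ be the complex variety defined by the Gauss law
\begin{equation}
J:=[X,P]+[Y,K]=0 .
\end{equation}
Its coordinate ring has no zero divisors. Each non-zero element of $\cA$ has a least order $r$. Its symbol is a non-zero invariant polynomial on $\cM$, of degree $r$ in $(P,K)$. Products go over to products and commutators to Poisson brackets (appendix \ref{app:basic}). The symbols of $\hat H_2$ and of the u(2) generators $\hat R^\beta_\alpha$ are given by (\ref{hR}). The function $h$ is the classical interaction of SU(2) spin matrix theory \cite{HO}.

The classical form of (\ref{ladder}) is
\begin{equation}
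\{h,f\}=\lambda f,
\label{darboux}
\end{equation}
where $f\ne0$ and $\lambda$ are invariant polynomials on $\cM$. Its complete solution will be (\ref{main}).

We first restrict $\lambda$. The operation $\{h,\cdot\}$ raises the degree in $(X,Y)$ and the degree in $(P,K)$ by one each. Comparing the highest and lowest degrees in (\ref{darboux}) shows that $\lambda$ has bidegree $(1,1)$. It is therefore a linear combination of the $R_\alpha^\beta$, and $\{h,\lambda\}=0$.

Solutions with distinct $\lambda$ are linearly independent. To see this, apply $\{h,\cdot\}$ repeatedly to a linear relation and use the Vandermonde determinant. The $GL(2)$ transforms of $f$ span a finite-dimensional space, so the $GL(2)$ orbit of $\lambda$ is finite. Since $GL(2)$ is connected, $\lambda$ is invariant:
\begin{equation}
\lambda=\theta R,\qquad \theta\in\mathbb C .
\end{equation}
Each homogeneous component of $f$ satisfies the same equation, so we may take $f$ homogeneous.

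Next we diagonalise $X$, as in \cite{KKS}. Let $x,y,p,q$ be the diagonals of $X,Y,P,K$. They lie in $\fh=\{v\in\mathbb C^N:\sum_av_a=0\}$. For these four vectors and for the unit vectors $e_a$ we abbreviate differences as $x_{ab}=x_a-x_b$, $e_{ab}=e_a-e_b$, and so on. For $a\ne b$ put
\begin{equation}
w_{ab}=Y_{ab},\qquad \bar w_{ab}=K_{ba},\qquad I_{ab}=w_{ab}\bar w_{ab}.
\end{equation}
The bar is only a label. The off-diagonal part of the Gauss law gives $P_{ab}=-[Y,K]_{ab}/x_{ab}$. The diagonal part says that $I$ lies in the linear space
\begin{equation}
\cI=\Big\{(I_{ab})_{a\ne b}:\ \sum_bI_{ab}=\sum_bI_{ba}\ \text{ for all }a\Big\}.
\end{equation}
One can think of $I_{ab}$ as the number of strings from brane $a$ to brane $b$.

We work where all $x_{ab}$ and $w_{ab}$ are non-zero. This is a dense open part of $\cM$. An invariant polynomial becomes a finite sum
\begin{equation}
\sum_\mu F_\mu w^\mu,\qquad w^\mu=\prod_{a\neq b}w_{ab}^{\mu_{ab}},\qquad
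F_\mu\in\cR:=\mathbb C[I,x,y,p,q][1/x_{ab}].
\end{equation}
Invariance under diagonal gauge transformations says that each $\mu$ is an integer point of $\cI$. The canonical one-form restricts to $p\cdot dx+\tr(K\,dY)$. Hence the bracket is $\{\,,\}_X+\{\,,\}_Y$, with
\begin{align}
\{Fw^\mu,F'w^\nu\}_X&=(\partial_pF\cdot\partial_xF'-\partial_xF\cdot\partial_pF')\,w^{\mu+\nu},\nonumber\\
\{Fw^\mu,F'w^\nu\}_Y&=(F'\partial_\nu F-F\partial_\mu F'+\partial_qF\cdot\partial_yF'-\partial_yF\cdot\partial_qF')\,w^{\mu+\nu}.
\end{align}
Here $\partial_\nu$ is the derivative with respect to $I$ in the direction $\nu$.

For $\nu\in\cI$ define a symmetric operator on $\fh$ and a frequency,
\begin{equation}
L(\nu)=\sum_{a\ne b}\nu_{ab}\,e_{ab}e_{ab}^T,\qquad \omega_\nu=p\cdot L(\nu)x .
\end{equation}
We write $L=L(I)$ and $t=\sum_{a\neq b}I_{ab}=\frac12\tr L$. The $e_{ab}e_{ab}^T$ with $a<b$ form a basis of the symmetric operators on $\fh$, and their sum is $N$ times the identity. So $t$, the traceless part $L_0$ of $L$, and the antisymmetric part $I^-$ of $I$ are independent linear coordinates on $\cI$.

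In these variables the Hamiltonian is exactly
\begin{equation}
h=\eta+\sum_\rho v_\rho w^\rho,\qquad \eta=p\cdot Lx ,
\label{hexp}
\end{equation}
where $\eta$ is quadratic in $(Y,K)$ and the sum is quartic. In particular each $\rho$ that occurs has at most four non-zero entries. We need three kinds of coefficient, which are computed in appendix \ref{app:v}. For distinct $a,b,c$,
\begin{align}
\rho&=0: & v_0&=q\cdot Ly+\sum_a\Big(\sum_bI_{ab}\Big)^2-\sum_{a\neq b}I_{ab}^2, \label{v0}\\
\rho&=E_{ac}+E_{ca}-E_{bc}-E_{cb}: & v_\rho&=-2\,\frac{x_{ac}}{x_{ab}}\,I_{bc}I_{cb}, \label{vpair}\\
\rho&=E_{ac}-E_{ab}-E_{bc}: & v_\rho&=x_{ac}\Big(\frac{y_{bc}}{x_{bc}}-\frac{y_{ab}}{x_{ab}}\Big)I_{ab}I_{bc}. \label{vjoin}
\end{align}
The term $\eta$ is the classical form of the oscillator Hamiltonian of \cite{dMKR}, and $\eta+v_0$ conserves every $I_{ab}$. The term (\ref{vpair}) transfers a pair of strings from one link to another. The term (\ref{vjoin}) joins two strings into one.

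\section{Resonances}
\label{sec:res}

For an operator $B$ on $\fh$ introduce the vector field
\begin{equation}
V_B=Bx\cdot\partial_x+By\cdot\partial_y-B^Tp\cdot\partial_p-B^Tq\cdot\partial_q ,
\qquad V_B(p\cdot Dx)=p\cdot[D,B]x .
\label{VB}
\end{equation}
We will use the following observation three times.

\medskip\noindent
$(*)$ \emph{Let $0\ne F\in\cR$ satisfy $V_LF=\varphi(I)F$ with $\varphi$ a polynomial. Then $F$ is a polynomial, and it is not divisible by $p\cdot Dx$ for any real symmetric indefinite $D$.}
\medskip

Indeed, if an irreducible polynomial $\pi$ occurs in $F$ with a positive or negative exponent, then $\pi$ must divide $V_L\pi$, because $V_LF/F$ has no pole. For $\pi=x_{ab}$ we have $V_L\pi=e_{ab}\cdot Lx$. This is not a multiple of $\pi$, since $\dim\fh\ge2$ and $L$ is an arbitrary symmetric operator. The polynomial $\pi=p\cdot Dx$ is irreducible because $D$ has rank at least two. Here $V_L\pi=p\cdot[D,L]x$. For generic $L$ the commutator is antisymmetric and non-zero, so it is not a multiple of $D$. This proves $(*)$.

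\subsection{The leading term}

Expand $f=f_d+f_{d+1}+\cdots$ by the degree in $(Y,K)$, with $f_d\ne0$. The bracket $\{\,,\}_X$ preserves this degree and $\{\,,\}_Y$ lowers it by two. We have $R=p\cdot x+(q\cdot y+t)$. The parts of (\ref{darboux}) of degree $d$ and $d+2$ are
\begin{align}
\{\eta,f_d\}_Y&=\theta\,(p\cdot x)f_d, \label{e1}\\
\{\eta,f_d\}_X+\sum_\rho\{v_\rho w^\rho,f_d\}_Y-\theta(q\cdot y+t)f_d
&=\theta\,(p\cdot x)f_{d+2}-\{\eta,f_{d+2}\}_Y . \label{e2}
\end{align}
Now $\{\eta,Fw^\mu\}_Y=\omega_\mu Fw^\mu$. So (\ref{e1}) says that every non-zero term $Fw^\mu$ of $f_d$ has $L(\mu)=\theta\,1$. Equivalently,
\begin{equation}
\mu_{ab}=\frac s2+\mu^-_{ab},\qquad s=\frac\theta N,
\end{equation}
with $\mu^-\in\cI$ antisymmetric.

Take the coefficient of such a $w^\mu$ in (\ref{e2}). The right-hand side gives zero. On the left only those $\rho$ with $L(\rho)=0$ contribute, and these are antisymmetric. A non-zero antisymmetric element of $\cI$ contains a cycle through at least three vertices, so it has at least six non-zero entries. Hence only $\rho=0$ contributes. Using $\sum_b\mu_{ab}=s(N-1)/2$ in (\ref{v0}), we get
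\[
\partial_\mu v_0=\theta\,q\cdot y+s(N-2)t-2\sum_{a\neq b}\mu^-_{ab}I_{ab},
\]
and the equation becomes
\begin{equation}
V_LF=\Big(2st+2\sum_{a\ne b}\mu^-_{ab}I_{ab}\Big)F .
\label{avg}
\end{equation}
By $(*)$, $F$ is a polynomial.

Choose a value of $I$ at which $F$ is non-zero, and move it to $I+\epsilon\mu^-$. This changes neither $L$ nor $t$. For small $\epsilon$, $F$ is then an eigenvector of a fixed operator $V_L$ on a finite-dimensional space of polynomials. The eigenvalue shifts by $2\epsilon\sum(\mu_{ab}^-)^2$, which is possible only if $\mu^-=0$. So $f_d=Fw^\mu$ is a single term, with $\mu_{ab}=s/2$.

Finally take the coefficient of $w^{\mu+\rho}$ in (\ref{e2}) for $\rho\ne0$. The right-hand side is a multiple of $\omega_\rho$ in $\cR$. We obtain the resonance conditions
\begin{equation}
F\,\partial_\mu v_\rho-v_\rho\,\partial_\rho F+\partial_qv_\rho\cdot\partial_yF-\partial_yv_\rho\cdot\partial_qF\equiv0 \pmod{\omega_\rho}.
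\label{res}
\end{equation}

\subsection{Transfer of a pair of strings}

Let $\rho$ be as in (\ref{vpair}). Then
\begin{equation}
D:=L(\rho)=2(e_{ac}e_{ac}^T-e_{bc}e_{bc}^T)
\label{Dpair}
\end{equation}
is traceless and indefinite. Exchanging $a$ and $b$ turns $\rho$ into $-\rho$. On the hypersurface $\omega_\rho=0$, the conditions (\ref{res}) for $\rho$ and $-\rho$ read
\begin{equation}
\partial_\rho F=\frac s2\Big(\frac1{I_{bc}}+\frac1{I_{cb}}\Big)F,\qquad
-\partial_\rho F=\frac s2\Big(\frac1{I_{ac}}+\frac1{I_{ca}}\Big)F .
\end{equation}
If $s\ne0$, their sum shows that $\omega_\rho$ divides $F$, contrary to $(*)$. Therefore $s=0$, and so $\lambda=0$ and $\mu=0$. What remains is
\begin{equation}
V_LF=0,\qquad \partial_\rho F=\kappa_\rho\,\omega_\rho ,
\label{two}
\end{equation}
with polynomials $\kappa_\rho$. Applying $\partial_\rho$ to the first equation gives
\begin{equation}
V_DF+V_L(\kappa_\rho\omega_\rho)=0 .
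\label{key}
\end{equation}

Fix a real $I$ with the following two properties. The eigenvalues $\ell_i$ of $L$ are linearly independent over $\mathbb Q$. In an orthonormal eigenbasis of $L$, all off-diagonal entries of all the operators (\ref{Dpair}) are non-zero. Such $I$ are dense among the real points of $\cI$. Let $B_{ij}$ be the matrix units of this eigenbasis.

In this basis each monomial in $x,y,p,q$ is an eigenvector of $V_L$, and we call its eigenvalue its weight. By the independence of the $\ell_i$, the equation $V_LF=0$ implies $V_{B_{ii}}F=0$ for all $i$. The polynomial $V_{B_{ij}}F$ has weight $\ell_j-\ell_i$. By (\ref{key}), all weights in $\kappa_\rho\omega_\rho$ therefore lie between $\pm(\ell_{\max}-\ell_{\min})$.

The factor $\omega_\rho=\sum D_{ij}p_ix_j$ already contains both extreme weights. Highest weights add under multiplication, and so do lowest weights. Hence $\kappa_\rho$ can only have weight zero. With (\ref{VB}), equation (\ref{key}) now becomes
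\[
V_DF=-\kappa_\rho\,p\cdot[D,L]x=\kappa_\rho V_D\eta .
\]
The weights $\ell_j-\ell_i$ with $i\ne j$ are distinct and $D_{ij}\ne0$. So $V_{B_{ij}}F=\kappa_\rho V_{B_{ij}}\eta$ for $i\neq j$, while for $i=j$ both sides vanish.

Thus $V_BF=\kappa_\rho V_B\eta$ for every $B$. This is a polynomial identity, so it holds for all $I$. It also shows that $\kappa_\rho=\kappa$ does not depend on $\rho$. The operators (\ref{Dpair}) span the traceless symmetric operators, and $\omega_\rho=\partial_\rho\eta$. We conclude that
\begin{equation}
\frac{\partial F}{\partial L_0}=\kappa\,\frac{\partial\eta}{\partial L_0},\qquad V_BF=\kappa\,V_B\eta\quad\text{for all }B .
\label{prop}
\end{equation}

The first equation says that $F$ depends on $L_0$ only through the linear form $p\cdot L_0x$. We may therefore replace $L_0$ in $F$ by $D\,(p\cdot L_0x)/(p\cdot Dx)$. This gives $F=\sum_jC_j\eta^j$, where the $C_j$ are independent of $L_0$ and have powers of $p\cdot Dx$ as denominators. The expansion is unique, and two non-proportional choices of $D$ give coprime denominators. So the $C_j$ are polynomials.

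Then $\kappa=\sum_jjC_j\eta^{j-1}$, and the second equation in (\ref{prop}) gives $V_BC_j=0$ for all $B$. By the first fundamental theorem for $GL(\fh)$ \cite{Weyl},
\begin{equation}
F=\Phi(\eta,\ p\cdot x,\ p\cdot y,\ q\cdot x,\ u,\ t,\ I^-),\qquad u=q\cdot y,
\label{Phi}
\end{equation}
with $\Phi$ a polynomial. Its arguments are algebraically independent. The four inner products are independent because $\dim\fh\ge2$, and only $\eta$ involves $L_0$.

\subsection{Joining of two strings}

Now let $\rho$ be as in (\ref{vjoin}). Then $L(\rho)=e_{ab}e_{bc}^T+e_{bc}e_{ab}^T$ is indefinite, and
\[
\partial_qv_\rho=0,\qquad x\cdot\partial_yv_\rho=0,\qquad y\cdot\partial_yv_\rho=v_\rho,\qquad
\partial_\rho\eta=\omega_\rho,\qquad\partial_\rho t=-1 .
\]
We insert (\ref{Phi}) into (\ref{res}) and cancel $v_\rho$, which is not divisible by $\omega_\rho$. This gives
\begin{equation}
\partial_u\Phi-\partial_t\Phi+\partial_{\rho^-}\Phi\equiv0\pmod{\omega_\rho},
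\end{equation}
where $\rho^-$ is the antisymmetric part of $\rho$. The left-hand side is annihilated by $V_L$, so by $(*)$ it vanishes identically.

Exchanging $a$ and $c$ reverses the sign of $\rho^-$. Hence $\partial_u\Phi=\partial_t\Phi$ and $\partial_{\rho^-}\Phi=0$. The $\rho^-$ are the circulations around triangles, and they span the antisymmetric part of $\cI$. So $\Phi$ does not depend on $I^-$, and it depends on $u$ and $t$ only through their sum:
\begin{equation}
f_d=\Phi(\eta,\ p\cdot x,\ p\cdot y,\ q\cdot x,\ q\cdot y+t).
\end{equation}

These five arguments are the leading terms of $h$, $\tr XP$, $\tr YP$, $\tr XK$ and $\tr YK$. They are algebraically independent, so $\Phi$ is weighted homogeneous both for the degree in $(Y,K)$ and for the total degree. Therefore $f-\Phi(h,R^\beta_\alpha)$ is either zero or a first integral of the same total degree with a larger value of $d$. Since $d$ cannot exceed twice the total degree, repeated subtraction ends at zero. We have proved that for $N\geq 3$
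\begin{equation}
\{h,f\}=\lambda f,\quad f\ne0\qquad\Longrightarrow\qquad \lambda=0,\quad f\in\mathbb C[h,R_\alpha^\beta].
\label{main}
\end{equation}

\section{Conserved charges}
\label{sec:charges}

\subsection{One loop}

Suppose that (\ref{ladder}) holds, and let $\hat C$ have order $r$ and symbol $f$. The commutator has order at most $r+1$, so $\hat\Lambda$ has order at most one. The terms of order $r+1$ give (\ref{darboux}), with $\lambda$ the first order symbol of $\hat\Lambda$. By (\ref{main}), $\lambda=0$ and $f=\Phi(h,R^\beta_\alpha)$. Thus $\hat\Lambda$ is multiplication by a polynomial.

The algebra $\cA$ is graded by the change in length, it has no zero divisors, and $\hat H_2$ has degree zero. Comparing the highest components in (\ref{ladder}) shows that $\hat\Lambda$ is a constant $\Lambda$.

The operator $\hat C_1=\hat C-\Phi(\hat H_2,\hat R^\beta_\alpha)$, with any ordering of the factors, has order at most $r-1$. It satisfies $[\hat H_2,\hat C_1]=\Lambda\hat C$. Its symbol $f'$ of order $r-1$, which may be zero, obeys
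\begin{equation}
\{h,f'\}=\Lambda f .
\end{equation}
Consider the flow of $i\{h,\cdot\}$ on the real locus $P=X^\dagger$, $K=Y^\dagger$ of $\cM$. Its orbits are bounded, because $R=\tr(XX^\dagger+YY^\dagger)$ is conserved. Along an orbit $f$ is constant, so $f'$ changes at the constant rate $i\Lambda f$. Hence $\Lambda f=0$ on the real locus. This locus is Zariski dense (appendix \ref{app:basic}), so $\Lambda=0$.

Now $\hat C_1$ commutes with $\hat H_2$ and has lower order. Induction on $r$ gives
\begin{equation}
\{\hat C\in\cA:\ [\hat H_2,\hat C]=0\}=\mathbb C[\hat H_2]\otimes U(\mathfrak{gl}_2),
\label{commutant}
\end{equation}
where $U(\mathfrak{gl}_2)$ is generated by the $\hat R^\beta_\alpha$. There are no further relations, since the five symbols are algebraically independent.

For $U(N)$ the algebra of operators is the tensor product of $\cA$ with the oscillator algebra of $\tr X$, $\tr Y$, $\tr\,\partial_X$ and $\tr\,\partial_Y$. The operator $\hat H_2$ belongs to the first factor. Its commutant is therefore (\ref{commutant}) tensored with the oscillator algebra.

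The condition $N\ge3$ cannot be dropped. For $SU(2)$, Capelli's identity \cite{Weyl} gives $\hat H_2=2(r_1+1)r_2$ on the u(2) representation with row lengths $(r_1,r_2)$. Multiplication by $\tr[X,Y]^2$ adds two boxes to each row. It solves (\ref{ladder}) with $\hat\Lambda=4(\hat R^1_1+\hat R^2_2)+12$.

\subsection{All loops}

Put $\hat H(g)=\sum_{l\ge1}g^{2l-2}\hat H_{2l}$. By (P1) its coefficients belong to $\cA$ and commute with u(2). Suppose that a formal series $\hat C(g)=\sum_{j\geq0}g^j\hat C^{(j)}$ with $\hat C^{(j)}\in\cA$ commutes with $\hat H(g)$. The order of $\hat C^{(j)}$ may grow with $j$ in any way.

The first coefficient commutes with $\hat H_2$, so $\hat C^{(0)}=\Phi_0(\hat H_2,\hat R^\beta_\alpha)$. Then $g^{-1}\big(\hat C(g)-\Phi_0(\hat H(g),\hat R^\beta_\alpha)\big)$ is again a conserved series. Repeating this step gives
\begin{equation}
\hat C(g)=\sum_{j\ge0}g^j\,\Phi_j\big(\hat H(g),\hat R^\beta_\alpha\big)
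\end{equation}
with polynomials $\Phi_j$. For $U(N)$ the free oscillators are added as before. This completes the proof of (II).

\subsection{Rational and algebraic integrals}

The coordinate ring of $\cM$ has unique factorisation (appendix \ref{app:basic}). Write a gauge invariant rational first integral as $f/f'$ with $f$ and $f'$ coprime. Both are gauge invariant, because $SL(N)$ has no non-trivial characters. From $f'\{h,f\}=f\{h,f'\}$ it follows that both satisfy (\ref{darboux}) with a polynomial $\lambda$. By (\ref{main}),
\begin{equation}
f/f'\in\mathbb C(h,R^\beta_\alpha).
\end{equation}

If a first integral is algebraic over the invariant rational functions, the coefficients of its monic minimal polynomial are rational first integrals. It is then algebraic over $\mathbb C(h,R^\beta_\alpha)$. So there are exactly five independent algebraic integrals. The reduced phase space has dimension $2(N^2-1)$, and Liouville integrability would require $N^2-1\ge8$ of them. This proves (III).

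\section{Summary and discussions}
\label{sec:summary}

We have shown that the range of the $l$-loop mixing in the Brauer integer $k$ is exactly $l$, for every $N\ge2$. We have also shown that for $N\geq3$ this restricted mixing comes with no conserved polynomial differential operator beyond the known ones. The mixing matrix of \cite{Kimura} therefore cannot be diagonalised by finding further charges of this kind.

The proof shows where the giant graviton charges fail. The string numbers $I_{ab}$ are conserved once the fast phases are averaged. The averaging breaks down when two links have the same frequency, or when one frequency is the sum of two others. Both resonances need three branes, which explains why $N=2$ is an exception. Row lengths of Young diagrams are algebraic functions of Casimirs, so in the classical limit algebraic combinations of them are covered by (III).

Our statements concern identities that hold on the whole su(2) sector at fixed $N$. They do not exclude approximate charges in the limits studied in \cite{MZ,CKL,dMKR,KGM}. Nor do they concern operators that are not differential operators of finite order, such as charge conjugation or projectors onto individual eigenspaces. They also do not prove the random matrix statistics observed in \cite{MPS}. It would be interesting to use (\ref{vpair}) and (\ref{vjoin}) to find how long the approximate charges survive, and to extend the classification to sectors with more fields.

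\appendix
\numberwithin{equation}{section}

\section{Basic facts}
\label{app:basic}

\paragraph{Brauer basis.}
The walled Brauer algebra $B_N(m,n)$ acts on $V^{\otimes m}\otimes\bar V^{\otimes n}$ as the commutant of $U(N)$, and $\tr_{m,n}$ is the trace on this space. The element $Q^\gamma_{A,ij}$ is supported on the isotypic component of the $U(N)$ representation $\gamma$. The positive entries of the highest weight are the rows of $\gamma_+$, and the negative entries are minus the rows of $\gamma_-$. The label $A$ is a representation of $S_m\times S_n$, and $i,j$ are multiplicity labels. The $O^\gamma_{A,ij}$ form a basis of the gauge invariant polynomials \cite{KR1,KR2}. The map $T_U$ inserts $U^{\otimes m}\otimes\bar U^{\otimes n}$ next to $Q^\gamma_{A,ij}$, which gives the statement used in section \ref{sec:rule}.

Traceless tensors of type $(m-j,n-j)$ contain only representations with $k=j$ \cite{Weyl,Koike}. Remove the traceless part of a general tensor, and then the traceless parts of its single-contraction terms. What is left contains two contractions, and it includes every component with $k\ge2$. For the action $T_U$ on polynomials, a contraction is a factor $(YX)_{ab}$. Hence an operator with $k\ge2$ lies in the square of the ideal generated by the entries of $YX$.

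\paragraph{The variety $\cM$.}
We use a theorem of Kaledin, Lehn and Sorger \cite[section 3]{KLS}, in the case of one vertex with $d_{11}=4$. It states that the scheme $J=0$ is an irreducible normal complete intersection, and that for $N\ge3$ it is regular in codimension at most three. They work with $\mathfrak{gl}_N$, which only adds a factor $\mathbb C^4$. In particular the entries of $J$ generate a prime ideal.

By Grothendieck's theorem, a local complete intersection that is regular in codimension at most three is factorial \cite[XI, 3.14]{SGA}. A positively graded normal domain has the same class group as its local ring at the vertex \cite[\S10]{Fossum}. So $\mathbb C[\cM]$ has unique factorisation.

The real locus $P=X^\dagger$, $K=Y^\dagger$ is the fixed set of an antiholomorphic involution of $\cM$. Generic Hermitian $X,Y$ give points of this locus with finite stabiliser, and these are smooth points of $\cM$. Since $\cM$ is irreducible, the real locus is Zariski dense.

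\paragraph{Symbols.}
The following argument is standard; see \cite{Schwarz} for the general theory. Let an invariant operator have order at most $r$ and order-$r$ symbol $f$.

Suppose first that it annihilates all invariants. Its $r$-fold commutator with an invariant polynomial $\phi$ is multiplication by $r!\,f(Z,d\phi)$, which must then vanish. At a generic pair $Z$ the gauge orbit is closed and the stabiliser is the centre. There the $d\phi$ fill the conormal space of the orbit, which is the fibre of $\cM$ over $Z$. By irreducibility, $f=0$ on $\cM$.

Conversely, suppose that $f=0$ on $\cM$. Then $f=\tr(BJ)$ for a polynomial matrix $B$ of degree $r-1$ in the momenta. By averaging over $SU(N)$ we can make $B$ covariant. Quantising with the gauge generators on the right gives an operator with symbol $f$ that annihilates all invariants. Subtracting it lowers the order.

Together these statements show that the associated graded algebra of $\cA$ is the ring of invariant polynomials on $\cM$.

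\section{Derivation of (\ref{hexp})--(\ref{vjoin})}
\label{app:v}

Put $S=[Y,K]$ and $T=[[X,Y],K]$. Then $h=\tr(PT)$. The Gauss law gives $P_{ba}=S_{ba}/x_{ab}$, so
\begin{equation}
h=\sum_ap_aT_{aa}+\sum_{a\ne b}\frac{T_{ab}S_{ba}}{x_{ab}} .
\label{hTS}
\end{equation}
The first sum is $\sum_{a\ne b}I_{ab}x_{ab}p_{ab}=\eta$. For $a\ne b$,
\begin{align}
T_{ab}&=-x_{ab}q_{ab}\,w_{ab}+\sum_{c\ne a,b}\big(x_{ac}\,w_{ac}\bar w_{bc}-x_{cb}\,w_{cb}\bar w_{ca}\big),\nonumber\\
S_{ba}&=q_{ab}\,w_{ba}-y_{ab}\,\bar w_{ab}+\sum_{c\ne a,b}\big(w_{bc}\bar w_{ac}-w_{ca}\bar w_{cb}\big).
\end{align}
The $v_\rho$ are read off after substituting $\bar w_{ab}=I_{ab}/w_{ab}$.

The terms with $\rho=0$ in the second sum of (\ref{hTS}) are
\begin{equation}
\sum_{a\ne b}I_{ab}\,y_{ab}q_{ab}+\sum_{a\ne b}\sum_{c\ne a,b}\frac{x_{ac}I_{ac}I_{bc}+x_{cb}I_{ca}I_{cb}}{x_{ab}} .
\end{equation}
The first part is $q\cdot Ly$. In the second part we add the terms $(a,b)$ and $(b,a)$, and the denominators cancel. The result is $\sum_c\sum_{a<b}(I_{ac}I_{bc}+I_{ca}I_{cb})$, with $I_{cc}=0$. Using $\sum_aI_{ac}=\sum_aI_{ca}$ we obtain (\ref{v0}).

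For the $\rho$ of (\ref{vpair}) the only possible monomial is $w_{ac}w_{ca}\bar w_{bc}\bar w_{cb}$. It arises in two ways:
\begin{equation}
\frac{(x_{ac}w_{ac}\bar w_{bc})(-w_{ca}\bar w_{cb})}{x_{ab}}\ \text{ in }\ \frac{T_{ab}S_{ba}}{x_{ab}},\qquad
\frac{(-x_{ca}w_{ca}\bar w_{cb})(w_{ac}\bar w_{bc})}{x_{ba}}\ \text{ in }\ \frac{T_{ba}S_{ab}}{x_{ba}} .
\end{equation}
Each has coefficient $-x_{ac}/x_{ab}$, which gives (\ref{vpair}).

For the $\rho$ of (\ref{vjoin}) the monomial is $w_{ac}\bar w_{ab}\bar w_{bc}$ times a component of $y$. It also arises in two ways:
\begin{equation}
\frac{(x_{ac}w_{ac}\bar w_{bc})(-y_{ab}\bar w_{ab})}{x_{ab}}\ \text{ in }\ \frac{T_{ab}S_{ba}}{x_{ab}},\qquad
\frac{(-x_{ac}w_{ac}\bar w_{ab})(-y_{bc}\bar w_{bc})}{x_{bc}}\ \text{ in }\ \frac{T_{bc}S_{cb}}{x_{bc}} .
\end{equation}
Their sum gives (\ref{vjoin}).

\end{document}
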